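\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\bP}{{\bf P}}
\newcommand{\sect}[1]{\vskip 1cm\noindent{\bf #1~~}}
\newcommand{\refe}{\vskip .13cm\noindent}

\begin{document}

\title{THE NUMBER OF TIME-SYMMETRIZED COUNTERFACTUALS FOR TYPICAL OBSERVABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vaidman defended time-symmetrized counterfactuals against a charge of inconsistency, and showed by example that they can give definite values to non-commuting observables in every run of an experiment. I determine for how many typical observables this is possible. For independent Haar-random eigenbases in large dimension $d$, the threshold is $2\ln d/(1-\gamma)-1$ up to an additive $o(1)$, where $\gamma$ is Euler's constant. Arbitrary entanglement and arbitrary final measurements are allowed. In particular, the mean king's problem for $d+1$ random bases is solvable with probability at most $e^{-cd}$, which proves a claim that Reimpell and Werner based on data for $d\le4$. The proof starts from a criterion valid for all observables. This criterion also shows that counterfactuals which are definite in every run pass the consistency test of Sharp and Shanks in its original form.
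\end{abstract}

\sect{1. Introduction.}
This paper concerns statements about what a measurement would have given at a time between two other measurements. Their probabilities follow the rule of Aharonov, Bergmann, and Lebowitz (ABL) (1964). Sharp and Shanks (1993) argued that a counterfactual reading of this rule contradicts quantum theory. Vaidman (1998) located the error in their argument, defined time-symmetrized counterfactuals, and exhibited nontrivial sets of them. In one of his examples, due to Vaidman, Aharonov, and Albert (1987), every result of the final measurement gives definite values to all three spin components of a spin-$\frac12$ particle. No run is discarded.

The general form of this example is now called the mean king's problem. It was solved for $d+1$ mutually unbiased bases in prime dimension by Englert and Aharonov (2001), in prime power dimension by Aravind (2003), and for any set of mutually unbiased bases by Kimura, Tanaka, and Ozawa (2006). Yoshida et al.\ (2015) related it to error correction. The closest work to mine is that of Reimpell and Werner (2007), who considered arbitrary bases. They proved that a certain ``classical model'' is sufficient for a solution if the bases satisfy a linear independence condition, and necessary if the bases are tomographically complete. For $d+1$ random bases they found a solution with probability $1/3$ for $d=2$, with frequency $0.0013$ for $d=3$, and in none of a thousand samples for $d=4$. From this they concluded that the probability tends rapidly to zero. I know of no proof of this, and of no estimate of how many random bases can be handled. I shall find that number exactly, up to the rounding of a nearly integer value.

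The paper is arranged as follows. Section 2 defines the problem. Section 3 gives a criterion for arbitrary observables and applies it to the Sharp--Shanks argument. Section 4 states the main result and reduces it to a question about classical distributions. Section 5 contains an estimate for random vectors. Section 6 shows that the threshold cannot be exceeded, and sections 7 and 8 show that it is attained. Section 9 concludes.

\sect{2. Elements of Reality in Every Run.}
The free Hamiltonian is taken to be zero. At time $t_1$ Alice prepares a $d$-dimensional system and an arbitrary ancilla in a state $|\Psi\rangle$. Mixed preparations are included, by purification. At a later time $t$ Bob may perform an ideal measurement of one of the observables $A_1,\dots,A_k$ of the system. I denote the spectral projections of $A_a$ by $\bP^a_i$. At $t_2>t$ Alice, who does not know Bob's choice, measures the system and the ancilla together. Her measurement is described by positive operators $F_x$ which sum to the identity. Given her result $x$, the probability that a measurement of $A_a$ would have given the result $i$ is
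\begin{equation}\label{abl}
{\rm Prob}(i\,|\,x,a)=\frac{\langle\Psi|\bP^a_iF_x\bP^a_i|\Psi\rangle}{\sum_j\langle\Psi|\bP^a_jF_x\bP^a_j|\Psi\rangle}.
\end{equation}
For $F_x$ of rank one this is the ABL rule. When the probability equals 1, the result $i$ is an element of reality in the time symmetric sense of Vaidman (1998). I ask that this happen for all the observables and all of Alice's results. Her results can then be labeled by strings $x=(x_1,\dots,x_k)$ of inferred values.
\begin{quotation}
{\bf (i)} {\em The observables are {\bf jointly retrodictable} if $|\Psi\rangle$ and $\{F_x\}$ can be chosen so that}
\begin{equation}\label{win}
\langle\Psi|\bP^a_iF_x\bP^a_i|\Psi\rangle=0\qquad\mbox{\em whenever } i\ne x_a .
\end{equation}
\end{quotation}
A subset of a jointly retrodictable set is clearly jointly retrodictable.

\sect{3. Criterion and Consistency.}
The following statement extends the theorem of Reimpell and Werner, and the first half of its proof follows theirs. It needs neither of their two hypotheses, and the observables may be degenerate.
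\begin{quotation}
{\bf (ii)} {\em Eq.~\ref{win} can be fulfilled by a preparation with reduced density matrix $\rho$ on the system if and only if there is a probability distribution $p$ on strings such that, for all $a,b,i,j$,}
\begin{equation}\label{crit}
\sum_{x:\;x_a=i,\;x_b=j}p(x)=\tr(\rho\,\bP^a_i\bP^b_j).
\end{equation}
\end{quotation}
The right hand side is the quasiprobability of Kirkwood (1933) and Dirac (1945).

Suppose that Eq.~\ref{win} holds. Since $F_x\ge0$, we have $F_x\bP^a_i|\Psi\rangle=0$ for $i\ne x_a$. The projections sum to the identity, so $F_x\bP^a_i|\Psi\rangle=\delta_{i,x_a}F_x|\Psi\rangle$. With $p(x)=\langle\Psi|F_x|\Psi\rangle$ this gives
\begin{equation}\label{key}
\langle\Psi|\bP^a_iF_x\bP^b_j|\Psi\rangle=\delta_{i,x_a}\,\delta_{j,x_b}\;p(x).
\end{equation}
Summing over $x$ yields Eq.~\ref{crit}.

Conversely, let $p$ be given and let $|\Psi\rangle$ purify $\rho$. Take an auxiliary space with orthonormal basis $|x\rangle$. By Eq.~\ref{crit}, the vectors $\bP^a_i|\Psi\rangle$ and the vectors $\sum_{x:\,x_a=i}\sqrt{p(x)}\,|x\rangle$ have the same scalar products. Hence a linear isometry $V$ maps the former to the latter. Extend $V$ by zero on the orthogonal complement of their span. Put $F_x=V^\dagger|x\rangle\langle x|V$, and add the projection $1-V^\dagger V$ to any one of these operators. The result is a measurement which fulfills Eq.~\ref{win}. This proves (ii).

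Sharp and Shanks averaged the ABL probabilities over the final results, weighting them by the probabilities which hold when nothing is measured at $t$. They found a disagreement with the Born rule. Vaidman replied that the weights must be computed with the intermediate measurement in place. For jointly retrodictable observables the two prescriptions coincide. Indeed, by Eq.~\ref{key} the denominator of Eq.~\ref{abl} equals $p(x)$ for every $a$, and $p(x)$ is the probability of $x$ when Bob does nothing. Therefore
\[
\sum_{x:\,p(x)>0}p(x)\,{\rm Prob}(i\,|\,x,a)=\tr(\rho\,\bP^a_i)
\]
for all the observables at once, with the same undisturbed weights. The sets counted below are thus consistent by the standard of either side of that dispute.

\sect{4. Typical Observables.}
From now on the observables are non-degenerate, and their eigenbases $\{|a,i\rangle\}_{i=1}^d$ are independent and Haar distributed. Alice knows the bases. Put
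\[
I=\int_0^\infty u\ln u\;e^{-u}\,du=1-\gamma,\qquad \kappa=\frac{2\ln d}{1-\gamma}-1 .
\]
Numerically, $2/I\approx4.73$. The main result is:
\begin{quotation}
{\bf (iii)} {\em Fix $0<\eta<1$ and let $d\to\infty$.

(a) If $k\le\kappa-\eta$, the observables are jointly retrodictable with probability tending to 1.

(b) If $k\ge\kappa+\eta$, this probability is at most $d^{-c}$ for large $d$, where $c>0$ depends only on $\eta$.

(c) If $k=d+1$, it is at most $e^{-c'd}$ for large $d$, where $c'>0$ is an absolute constant.}
\end{quotation}
Suppose that random observables are added to Bob's list one at a time. By (iii), the last length at which Alice can succeed is, with probability tending to 1, one of two consecutive integers. It equals $\lfloor\kappa\rfloor$ as long as $\kappa$ stays away from the integers.

Statement (ii) leaves Alice the choice of $\rho$. I first show that for typical bases she has no such choice. The use of analyticity here is as in Langrenez et al.\ (2024), who found the states with positive Kirkwood--Dirac distribution for two random bases.
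\begin{quotation}
{\bf (iv)} {\em For $k\ge3$, almost surely, Eq.~\ref{crit} can hold only with $\rho=1/d$.}
\end{quotation}
Work in the first basis, and let the second and third bases be the columns of unitaries $U$ and $U'$. Eq.~\ref{crit} requires
\[
{\rm Im}\,[U_{ij}(U^\dagger\rho)_{ji}]=0,\qquad {\rm Im}\,[U'_{ij}(U'^\dagger\rho)_{ji}]=0\qquad(i<j).
\]
Diagonal matrices fulfill these conditions. So they form a real linear system for the off-diagonal part $\rho'$ of $\rho$. For $U=\exp({\rm i}\epsilon H)$ the first expression is $\epsilon\,{\rm Re}(H_{ij}\rho'_{ji})+O(\epsilon^2)$. Choose the Hermitian matrix $H$ with $H_{ij}=1$ for $i<j$, and choose $U'$ in the same way with $H'_{ij}={\rm i}$. For small $\epsilon\neq0$ the system then forces $\rho'=0$. Its determinant is thus a nonzero real analytic function on the connected manifold $U(d)\times U(d)$, and so it vanishes only on a null set. Hence $\rho$ is diagonal in the first basis and, by symmetry, in the second. Almost surely no vector of the first basis is orthogonal to a vector of the second, so all the eigenvalues of $\rho$ are equal. This proves (iv).

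Define the {\em overlaps}
\[
w_{ab}(i,j)=d\,|\langle a,i|b,j\rangle|^2\qquad(a\ne b).
\]
A {\em row} is obtained by fixing $a,b,i$ and varying $j$. Columns are rows of $w_{ba}$. The symbol $\Av$ denotes the uniform average, and every row of $w$ has average 1. I write $\alpha=\{a,b\}$ for a pair of bases, $w_\alpha(x)=w_{ab}(x_a,x_b)$, and $N=\binom k2$. For a function $f$ on $\{1,\dots,d\}^k$, let $M_{ab}f(i,j)$ be its average over the strings with $x_a=i$ and $x_b=j$. Let $Mf$ be the family of all these marginals. By (ii) and (iv), with $f=d^kp$, joint retrodictability for $k\ge3$ is almost surely equivalent to the existence of a {\em model}:
\begin{equation}\label{model}
f\ge0,\qquad Mf=w .
\end{equation}
This is the classical model of Reimpell and Werner. Random marginal problems for binary variables were studied by Jha and Nechita (2024). Here both the alphabet and the number of variables grow.

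It suffices to prove (a) for $k=\lfloor\kappa-\eta\rfloor$ and (b) for $k=\lceil\kappa+\eta\rceil$. In both cases $4\ln d\le k\le5\ln d$, which I assume below. Throughout, $d$ is sufficiently large, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\eta$. I fix
\[
W=k^3,\qquad \tau=k^{-6}.
\]

\sect{5. Overlaps of Random Vectors.}
Small blocks of a Haar matrix are known to be nearly Gaussian (see Jiang 2006). I need a version of this fact with a relative error. Let $\E$ denote the expectation over the bases. Let $\Et$ denote the expectation in an auxiliary ensemble where all the overlaps are independent and have density $e^{-u}$, $u\geq0$.
\begin{quotation}
{\bf (v)} {\em Select, by fixed labels, at most two vectors from each basis. If $\Phi$ is a function of the overlaps between the selected vectors and $0\le\Phi\le L$, then}
\[
|\E\Phi-\Et\Phi|\le d^{-1/3}\,\Et\Phi+Le^{-W/2}.
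\]
\end{quotation}
Let $n\le2k$ vectors be selected. Those from basis $a$ can be generated as the columns of $G_a(G_a^\dagger G_a)^{-1/2}$, where the $G_a$ are independent standard complex Gaussian matrices with $d$ rows. The $n\times n$ matrix $C$ with blocks $C_{ab}=G_a^\dagger G_b$ has the complex Wishart density, proportional to $(\det C)^{d-n}e^{-\tr C}$ on positive matrices (Goodman 1963). The Gram matrix $1+H$ of the selected vectors has $H_{aa}=0$ and $C_{ab}=C_{aa}^{1/2}H_{ab}C_{bb}^{1/2}$ for $a\neq b$. The Jacobian of this substitution and $\tr C$ depend only on the blocks $C_{aa}$, while $\det C=\det(1+H)\prod_a\det C_{aa}$. Thus $H$ has density proportional to $\det(1+H)^{d-n}$ on the set $1+H>0$.

Consider the region where all the selected overlaps are at most $W$. There $\|H\|\le n\sqrt{W/d}$. Since $\tr H=0$,
\[
(d-n)\ln\det(1+H)=-\tfrac{d-n}2\tr H^2+O(dn\|H\|^3)=-\sum w+O(k^9d^{-1/2}),
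\]
where the sum runs over the selected overlaps. On this region the density is therefore a constant times $1+O(k^9d^{-1/2})$ times the Gaussian density which produces the auxiliary ensemble. A single overlap exceeds $W$ with probability
\begin{equation}\label{tail}
(1-W/d)^{d-1}\le e^{-0.9W}.
\end{equation}
So in both ensembles the complement of the region has probability at most $e^{-W/2}$. It follows that the ratio of the two densities on the region is $1+O(k^9d^{-1/2})$. This proves (v).

In the applications $L\le\exp O(k^2\ln k)$, so that $Le^{-W/2}\le1/d$. By Eq.~\ref{tail}, with probability at least $1-1/d$ none of the $Nd^2$ overlaps exceeds $W$.

\sect{6. Too Many Observables.}
Let $k=\lceil\kappa+\eta\rceil$, and suppose that a model $p=f/d^k$ exists. Define
\[
I_\alpha=\Av\,(w_\alpha\ln w_\alpha),\qquad Z=\Av\prod_\alpha w_\alpha(x),
\]
and let $S(p)$ be the Shannon entropy. Jensen's inequality gives
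\[
\sum_\alpha I_\alpha+S(p)=\sum_{x:\,p(x)>0}p(x)\ln\frac{\prod_\alpha w_\alpha(x)}{p(x)}\le k\ln d+\ln Z .
\]
The entropy of $p$ is at least that of its marginal on $(x_1,x_2)$, which is $2\ln d-I_{12}$. Hence
\begin{equation}\label{entropy}
\sum_{\alpha\ne\{1,2\}}I_\alpha\le(k-2)\ln d+\ln Z .
\end{equation}

We may assume that no overlap exceeds $W$. Then $Z$ equals $\Av\prod_\alpha w_\alpha1[w_\alpha\le W]$, whose expectation is at most 2 by (v). So $Z\le d^{\eta/2}$, except with probability $2d^{-\eta/2}$.

Likewise $I_\alpha=\Av h(w_\alpha)$, where $h(u)=u\ln u\;1[u\le W]$. For two different entries $u,u'$ of $w_\alpha$, the product $(h(u)-I)(h(u')-I)$ is bounded in modulus by $W^4$, and its auxiliary expectation is at most $e^{-W}$. Apply (v) to this product plus $W^4$, and average over the two entries, which coincide in a fraction $d^{-2}$ of cases. We obtain $\E(\Av h(w_\alpha)-I)^2\le d^{-1/4}$. By Chebyshev's inequality, $|I_\alpha-I|\le1/N$ for all $\alpha$, except with probability $N^3d^{-1/4}$.

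Outside these exceptional events, Eq.~\ref{entropy} implies
\[
(N-1)I-(k-2)\ln d\le1+\tfrac12\eta\ln d .
\]
But $N-1=(k-2)(k+1)/2$, so the left hand side is
\[
\tfrac12I(k-2)(k-\kappa)\ge(1-o(1))\,\eta\ln d .
\]
This contradiction proves (iii)(b).

For (iii)(c), take $\eta=\frac12$. Among $d+1$ bases there are at least $d/(6\ln d)$ disjoint groups of size $\lceil\kappa+\frac12\rceil$. The groups are independent and each must be jointly retrodictable. The probability of this is at most $e^{-cd/6}$.

\sect{7. Approximate Models.}
Now let $k=\lfloor\kappa-\eta\rfloor$, so that
\begin{equation}\label{room}
\ln d\ge\tfrac12I(k+1+\eta).
\end{equation}
I first reproduce the overlaps approximately, leaving a small reserve in each of them. Put $\psi(u)=u-\tau$ for $2\tau\le u\le W$, and $\psi(u)=0$ otherwise.
\begin{quotation}
{\bf (vi)} {\em With probability tending to 1 there is $f_0\ge0$ such that}
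\begin{equation}\label{approx}
\sum_\alpha\Av\,|M_\alpha f_0-\psi(w_\alpha)|\le\tau^9 .
\end{equation}
\end{quotation}
The method is a second moment calculation, as for cliques in random graphs (Bollob\'as and Erd\H os 1976). The natural candidate is $f_0\propto\prod_\alpha\psi(w_\alpha)$. However, the logarithm of this product fluctuates by order $k$, while the room left by Eq.~\ref{room} is only of order $\eta k$. I therefore reduce the fluctuation by stratified sampling, which leaves the marginals unchanged.

Let $\lambda=\int\psi(u)e^{-u}du$, so that $1-O(\tau)\le\lambda\le1$. Put $\varphi=\psi/\lambda$, and let $Q$ be the probability law $\varphi(u)e^{-u}du$ on $[2\tau,W]$. On this interval $\xi=\ln\varphi$ is increasing, and its range has length at most $R=10\ln k$. Its mean is
\[
I'=\int\xi\,dQ=I+O(k^{-3}).
\]
This follows from $|\varphi(u)-u|=O(\tau(1+u))$ for $u\le W$, together with the bound $|u\ln u-v\ln v|=O(|u-v|^{1/2}(1+u+v))$.

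Divide $[2\tau,W]$ into $B=\lceil\sqrt k\,\rceil$ intervals of equal $Q$-probability. Consider $N$ independent variables $u_\alpha$ with law $Q$, and set aside fewer than $B$ of them so that the number remaining is $qB$ with integer $q$. Let $D$ be the event that each interval contains exactly $q$ of the remaining variables. This is the most probable of at most $(N+1)^B$ possible lists of occupation numbers. Hence
\[
\Theta:=1/Q^N(D)\le\exp O(\sqrt k\ln k).
\]
Let $Q_D$ be $Q^N$ conditioned on $D$. By symmetry, {\em each single $u_\alpha$ still has the law $Q$} under $Q_D$.

For $3\le s\le k$ define
\[
m_s=\tfrac14I(s-2)(k-s+\eta)\ \ge\ \tfrac14I\eta(k-2).
\]
Let $T$ be the event that, for every set $S$ of $s\ge3$ bases,
\begin{equation}\label{T}
\sum_{\alpha\subset S}\xi(u_\alpha)\le(s-2)\ln d-m_s .
\end{equation}
I claim that
\begin{equation}\label{Tprob}
Q_D(\mbox{not }T)\le2\exp(-k^{1/4}).
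\end{equation}
By Eq.~\ref{room} and $\binom s2=1+(s-2)(s+1)/2$, we have $(s-2)\ln d-\binom s2I'\ge2m_s-1$. So it suffices that the centered sums $X_S=\sum_{\alpha\subset S}(\xi(u_\alpha)-I')$ satisfy $X_S\le m_s/2$. I use the inequality of Hoeffding (1963): a sum of independent variables with ranges of lengths $\ell_\alpha$ deviates from its mean by $y$ or more, in a given direction, with probability at most $\exp(-2y^2/\sum\ell_\alpha^2)$. There are three cases.

First, let $S$ contain all the bases, and write $X$ for $X_S$. Under $Q_D$, condition on the interval in which each of the $qB$ variables lies. The variables are then independent and $X$ has mean zero. The oscillations of $\xi$ on the $B$ intervals add up to at most $R$, so $\sum\ell_\alpha^2\le(q+B)R^2=O(k^{3/2}\ln^2k)$. Thus $X\le k^{0.9}$ except with probability $\exp(-k^{1/4})$. Note that $k^{0.9}\le m_s/4$ for every $s$.

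Second, let $s\le k/2$. Then $X_S$ has at most $3(s-2)^2$ terms, and $m_s=\Omega((s-2)k)$. Under $Q^N$, the probability of $X_S>m_s/2$ is $\exp(-\Omega(k^2/\ln^2k))$. There are at most $2^k$ such sets.

Third, let $k/2<s<k$ and $n=k-s$. Then $X-X_S$ has at most $nk$ terms, and $m_s=\Omega(nk)$. Under $Q^N$, the probability of $X-X_S<-m_s/4$ is $\exp(-\Omega(nk/\ln^2k))$. There are at most $k^n$ such sets.

The exceptional events of the last two cases have total $Q^N$-probability $\exp(-\Omega(k/\ln^2k))$. Passing to $Q_D$ multiplies this by at most $\Theta$. This proves Eq.~\ref{Tprob}.

Now define
\[
f_0(x)=\lambda\,\Theta\;1_{D\cap T}\prod_\alpha\varphi(u_\alpha)\qquad\mbox{at }u_\alpha=w_\alpha(x).
\]
This function is bounded by $\exp O(k^2\ln k)$. In the auxiliary ensemble, weighting by $f_0(x)$ turns the law of the $w_\alpha(x)$ into $\lambda1_TQ_D$. Since the single marginals of $Q_D$ are $Q$,
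\begin{equation}\label{first}
\Et\,[f_0(x)\mid w_\alpha(x)=u]=\psi(u)\,Q_D(T\mid u_\alpha=u)\le\psi(u).
\end{equation}
Fix $a,b,i,j$, and put $Y=M_{ab}f_0(i,j)$ and $\psi_0=\psi(w_{ab}(i,j))$. Eq.~\ref{first} and $\psi\le W$ give
\begin{equation}\label{cross}
\Et\,Y\psi_0\ge\Et\,\psi_0^2-W\,Q_D(\mbox{not }T).
\end{equation}

The quantity $\Et Y^2$ is the average of $\Et f_0(x)f_0(y)$ over strings with $x_a=y_a=i$ and $x_b=y_b=j$. Let $S$ be the set of positions at which $x$ and $y$ agree. A given $S$ of size $s$ occurs for a fraction at most $d^{2-s}$ of these pairs of strings. If $s=2$, then $f_0(x)$ and $f_0(y)$ are independent given $w_{ab}(i,j)$, and Eq.~\ref{first} yields $\Et f_0(x)f_0(y)\le\Et\psi_0^2$. If $s\ge3$, then Eq.~\ref{T} yields
\[
f_0(y)\le\Theta\,d^{s-2}e^{-m_s}\prod_{\alpha\not\subset S}\varphi(w_\alpha(y)).
\]
The last product has mean 1 and is independent of $f_0(x)$, whose mean is at most 1. Therefore
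\begin{equation}\label{second}
\Et Y^2\le\Et\psi_0^2+\Theta\sum_{s=3}^k\binom{k-2}{s-2}e^{-m_s}=\Et\psi_0^2+e^{-\Omega(k)} .
\end{equation}
For the last step, the term $s=k$ of the sum is $e^{-\Omega(k)}$. For any other term put $\nu=\min(s-2,k-s)\ge1$. The binomial coefficient is then at most $k^\nu$, and $m_s\ge I\nu(k-2)/8$.

Eqs.~\ref{Tprob}, \ref{cross} and \ref{second} give $\Et(Y-\psi_0)^2\le4W\exp(-k^{1/4})+e^{-\Omega(k)}$. Each of $Y^2$, $Y\psi_0$ and $\psi_0^2$ is an average of functions to which (v) applies, and each has auxiliary mean at most 3. Replacing $\Et$ by $\E$ thus adds only $O(d^{-1/3})$. Hence $\E|Y-\psi_0|\le\exp(-k^{1/4}/3)$. The left hand side of Eq.~\ref{approx} therefore has mean $o(\tau^9)$, and Markov's inequality proves (vi).

\sect{8. Exact Models.}
An element of reality requires probability exactly 1, so an approximate model is not enough. The difficulty in correcting it is that some overlaps are extremely small and must not be exceeded. I shall use the reserve to absorb the error. This strategy is familiar from decompositions of graphs (Barber et al.\ 2016). The next statement is a weighted relative of the fractional decomposition theorems of Montgomery (2017) and of Bowditch and Dukes (2019). From the latter I take the idea of perturbing the linear system of the complete multipartite graph.

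Call a family $r_{ab}(i,j)=r_{ba}(j,i)$ {\em consistent} if its row average $r_a(i)$ does not depend on $b$. Then $r_0=\Av r_a$ does not depend on $a$. The family $w$ and every family $Mf$ are consistent.
\begin{quotation}
{\bf (vii)} {\em Let $\epsilon\le1/(4k^4)$. Let $G$ be a set of entries which omits at most a fraction $\epsilon$ of each row. Let $r=1_G+v$ be consistent, where $v\ge0$ and all the row averages of $v$ are at most $\epsilon$. Then $r=Mf$ for some $f\ge0$.}
\end{quotation}
Let $K$ be the set of strings all of whose $N$ pairs are entries of $G$. Let $\chi_\alpha(x)$ be the indicator that all the pairs of $x$ other than $\alpha$ are in $G$, and let $\pi_\alpha=M_\alpha\chi_\alpha$. Each of these other pairs has a coordinate outside $\alpha$. Hence $\pi_\alpha\ge1-N\epsilon\ge\frac12$. Also $M1_K=\pi1_G$. Put
\[
g(x)=\sum_\alpha v_\alpha(x)\chi_\alpha(x)/\pi_\alpha(x).
\]
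The term $\alpha$ has marginal $v_\alpha$ on the pair $\alpha$. On any other pair its marginal vanishes outside $G$ and is at most $2\epsilon$. Consequently $z=r-Mg-M1_K$ is consistent, vanishes outside $G$, and has maximum norm $\|z\|\le2N\epsilon\le k^2\epsilon$.

For any consistent family $y$ define
\[
\Lambda y(x)=\sum_{a<b}y_{ab}(x_a,x_b)-(k-2)\sum_ay_a(x_a)+\tbinom{k-1}2y_0 .
\]
Then $\|\Lambda y\|\le2k^2\|y\|$. The same function can be written as
\[
y_0+\sum_a(y_a-y_0)+\sum_{a<b}(y_{ab}-y_a-y_b+y_0).
\]
Each bracket averages to zero in each of its arguments, and so $M\Lambda y=y$. Now let $y$ also vanish outside $G$, and put
\[
{\cal E}y=y-M(1_K\Lambda y)=M\big((1-1_K)\Lambda y\big).
\]
The first expression shows that ${\cal E}y$ is consistent and vanishes outside $G$. The second shows that on $G$ its modulus is at most $N\epsilon\cdot2k^2\|y\|\le\|y\|/4$. So the series $z^*=\sum_{n\ge0}{\cal E}^nz$ converges, and
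\[
M(1_K\Lambda z^*)=z,\qquad \|\Lambda z^*\|\le2k^2\cdot\tfrac43k^2\epsilon<1 .
\]
The function $f=g+1_K(1+\Lambda z^*)$ is nonnegative and has marginals $r$. This proves (vii).

To apply (vii), the error must be small in every row, whereas Eq.~\ref{approx} controls only its average. The following deterministic statement closes this gap.
\begin{quotation}
{\bf (viii)} {\em Suppose that all overlaps are at most $W$, and that Eq.~\ref{approx} holds for some $f_0\ge0$. Suppose also that, for $\theta=2\tau$ and for $\theta=\tau^3$, at most a fraction $2\theta$ of each row of $w$ is smaller than $\theta$. Then a model exists.}
\end{quotation}
Let $G$ be the set of entries with $w\ge2\tau$. The reserve $w-\psi(w)$ equals $\tau$ on $G$, and equals $w<2\tau$ elsewhere. Its row averages are at most $\tau+4\tau^2$.

First remove the excess. Multiply $f_0(x)$ by the smallest of the numbers 1 and $\psi(w_\alpha(x))/M_\alpha f_0(x)$, ignoring zero denominators, and call the result $f_1$. Then $Mf_1\le\psi(w)$, and
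\[
\Av(f_0-f_1)\le\sum_\alpha\Av\,(M_\alpha f_0-\psi(w_\alpha))_+\le\tau^9 .
\]
The deficit $\Delta=\psi(w)-Mf_1$ thus satisfies $0\le\Delta\le W$ and $\Av\Delta_\alpha\le2\tau^9$.

Next treat the rows where the deficit is large. Let $\sigma_a(i)$ be the minimum over $b$ of the average of the row $\Delta_{ab}(i,\cdot)$. Call $(a,i)$ {\em heavy} if $\sigma_a(i)>\tau^2$. In each basis at most a fraction $2\tau^7$ of the labels are heavy. For a heavy $(a,i)$ write $\sigma=\sigma_a(i)$, and let $q_b$ be the row $\Delta_{ab}(i,\cdot)$ divided by its average. Thus $q_b\le W/\sigma$. Define
\[
f^{a,i}(x)=\sigma\prod_{b\ne a}q_b(x_b)
\]
if $x_a=i$, no other $(b,x_b)$ is heavy, and $w_\alpha(x)\ge\tau^3$ for all the pairs $\alpha$ not containing $a$. Otherwise put $f^{a,i}(x)=0$. Let $f_2$ be the sum of these functions over the heavy labels.

On a pair $\{a,b\}$, the marginal of $f^{a,i}$ is supported on the entries $(i,j)$ with $(b,j)$ not heavy, and is at most $\Delta_{ab}(i,j)$. No entry receives two contributions of this kind. On a pair not containing $a$, the marginal is supported where $w\ge\tau^3$, and is at most $W^2/(\tau^2d)$. There are at most $2\tau^7kd$ heavy labels, and $2kW^2\tau^5\le\tau^3$. Hence
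\begin{equation}\label{load}
Mf_2\le\Delta+\tau^3\,1[w\ge\tau^3].
\end{equation}
Regard the $x_b$ as independent variables with densities $q_b$. A given $(b,x_b)$ is heavy with probability at most $2\tau^7W/\sigma$. A given overlap is below $\tau^3$ with probability at most $2\tau^3W/\sigma$. Therefore the average of $f^{a,i}$ over the strings with $x_a=i$ is at least
\begin{equation}\label{mass}
\sigma-W(2k\tau^7+2N\tau^3)\ge\sigma-\tau^2 .
\end{equation}

Finally, consider the consistent family
\[
r=w-M(f_1+f_2)=(w-\psi(w))+\Delta-Mf_2 .
\]
By Eq.~\ref{load}, $r\ge(\tau-\tau^3)1_G$ at all entries. Compute $r_a(i)$ using the basis $b$ which attains $\sigma_a(i)$. This gives $r_a(i)\le\tau+5\tau^2$, directly if $(a,i)$ is not heavy, and by Eq.~\ref{mass} if it is. Since $G$ omits at most a fraction $4\tau$ of each row, we can write $r/(\tau-\tau^3)=1_G+v$, where $v\ge0$ has row averages at most $10\tau$. Statement (vii) applies with $\epsilon=10\tau$, and gives $r=Mf_3$ with $f_3\ge0$. Then $f_1+f_2+f_3$ is a model. This proves (viii).

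It remains to check the hypotheses of (viii) for random bases. The first two hold with probability tending to 1, by Eq.~\ref{tail} and (vi). For the third, a row of $w$ is distributed as $d$ independent exponential variables of mean 1 divided by their average. Except with probability $e^{-\Omega(d)}$, this average is at most $\frac32$. An entry below $\theta$ then comes from a variable below $3\theta/2$. By Hoeffding's inequality, the fraction of such variables exceeds $2\theta$ with probability at most $\exp(-\theta^2d/2)$. Since $\theta\ge k^{-18}$ and there are fewer than $k^2d$ rows, the third hypothesis also holds with probability tending to 1. This completes the proof of (iii).

\sect{9. Conclusions.}
Vaidman showed that time-symmetrized counterfactuals are consistent and that nontrivial sets of them exist. I have characterized the sets which are definite in every run, and have counted them for typical observables. Such sets are not peculiar to specially designed observables: random ones admit them too, in a number which grows with the dimension. But that number is only $2\ln d/(1-\gamma)-1$, up to rounding, in contrast with the $d+1$ reached by mutually unbiased bases in prime power dimension.

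The value of the threshold has a simple origin. A pair of random bases imposes $1-\gamma$ nats of mutual information on Alice's inferred values. Once two of these values are given, the other $\binom k2-1$ pairs must be paid for from the $(k-2)\ln d$ nats of the remaining values. Section 6 shows that this condition is necessary, and sections 7 and 8 show that asymptotically there is no other obstruction.

The result has three limits. It is asymptotic, and the estimates are not useful in small dimensions. It does not decide the case in which $k-\kappa$ tends to zero. And it concerns certainty in every run. If Alice may discard runs, Reimpell and Werner's construction gives her elements of reality for up to $d+1$ bases, and I have not determined the smallest fraction of runs which she must then discard.

\vskip .8cm
\centerline{\bf REFERENCES}
\footnotesize

\refe Aharonov, Y., Bergmann, P.G., and Lebowitz, J.L. (1964), ``Time Symmetry in the Quantum Process of Measurement'', {\em Physical Review 134}: B1410--B1416.

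\refe Aravind, P.K. (2003), ``Solution to the King's Problem in Prime Power Dimensions'', {\em Zeitschrift f\"ur Naturforschung 58a}: 85--92.

\refe Barber, B., K\"uhn, D., Lo, A., and Osthus, D. (2016), ``Edge-Decompositions of Graphs with High Minimum Degree'', {\em Advances in Mathematics 288}: 337--385.

\refe Bollob\'as, B. and Erd\H os, P. (1976), ``Cliques in Random Graphs'', {\em Mathematical Proceedings of the Cambridge Philosophical Society 80}: 419--427.

\refe Bowditch, F.C. and Dukes, P.J. (2019), ``Fractional Triangle Decompositions of Dense 3-Partite Graphs'', {\em Journal of Combinatorics 10}; arXiv:1510.08998.

\refe Dirac, P.A.M. (1945), ``On the Analogy Between Classical and Quantum Mechanics'', {\em Reviews of Modern Physics 17}: 195--199.

\refe Englert, B.-G. and Aharonov, Y. (2001), ``The Mean King's Problem: Prime Degrees of Freedom'', {\em Physics Letters A 284}: 1--5.

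\refe Goodman, N.R. (1963), ``Statistical Analysis Based on a Certain Multivariate Complex Gaussian Distribution (An Introduction)'', {\em Annals of Mathematical Statistics 34}: 152--177.

\refe Hoeffding, W. (1963), ``Probability Inequalities for Sums of Bounded Random Variables'', {\em Journal of the American Statistical Association 58}: 13--30.

\refe Jha, A.K. and Nechita, I. (2024), ``On Random Classical Marginal Problems with Applications to Quantum Information Theory'', arXiv:2406.14153.

\refe Jiang, T. (2006), ``How Many Entries of a Typical Orthogonal Matrix Can Be Approximated by Independent Normals?'', {\em Annals of Probability 34}: 1497--1529.

\refe Kimura, G., Tanaka, H., and Ozawa, M. (2006), ``Solution to the Mean King's Problem with Mutually Unbiased Bases for Arbitrary Levels'', {\em Physical Review A 73}: 050301(R).

\refe Kirkwood, J.G. (1933), ``Quantum Statistics of Almost Classical Assemblies'', {\em Physical Review 44}: 31--37.

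\refe Langrenez, C., Salmon, W., De Bi\`evre, S., Thio, J.J., Long, C.K., and Arvidsson-Shukur, D.R.M. (2024), ``Almost No Experiments Have Classical Kirkwood-Dirac Representations'', arXiv:2405.17557.

\refe Montgomery, R. (2017), ``Fractional Clique Decompositions of Dense Partite Graphs'', {\em Combinatorics, Probability and Computing 26}; arXiv:1603.01039.

\refe Reimpell, M. and Werner, R.F. (2007), ``A Meaner King Uses Biased Bases'', {\em Physical Review A 75}: 062334; arXiv:quant-ph/0612035.

\refe Sharp, W.D. and Shanks, N. (1993), ``The Rise and Fall of Time-Symmetrized Quantum Mechanics'', {\em Philosophy of Science 60}: 488--499.

\refe Vaidman, L. (1998), ``Time-Symmetrized Counterfactuals in Quantum Theory'', arXiv preprint, July 1998.

\refe Vaidman, L., Aharonov, Y., and Albert, D. (1987), ``How to Ascertain the Values of $\sigma_x$, $\sigma_y$, and $\sigma_z$ of a Spin-$\frac12$ Particle'', {\em Physical Review Letters 58}: 1385--1387.

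\refe Yoshida, M., Kimura, G., Miyadera, T., Imai, H., and Cheng, J. (2015), ``Solution to the Mean King's Problem Using Quantum Error-Correcting Codes'', arXiv:1507.07072.

\end{document}
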